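\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=1pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
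\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\title{A classification of Hoeffding decomposable exchangeable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exchangeable sequence is Hoeffding decomposable if its symmetric statistics split into orthogonal $U$-statistics with completely degenerate kernels. El-Dakkak and Peccati asked for the de Finetti measures of all such sequences and found them when there are two colors. We solve the problem on every standard Borel space. Hoeffding decomposability turns out to be equivalent to linearity of the predictive distributions in the empirical measure, and the infinite sequences with this property are exactly the mixtures of exchangeable measure-valued P\'olya sequences that live on disjoint sets. In the irreducible case, the directing random measure is a Dirichlet process on the atoms of a $\sigma$-algebra, spread within each atom according to a fixed law. We also classify the finite sequences, where the only new ingredient is a form of sampling without replacement. The proof rests on a structure theorem for Markov operators that satisfy a three-point identity.
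\end{abstract}

\section{Introduction}

The \textit{Hoeffding decomposition} \cite{hoeffding} is a basic tool in the study of symmetric statistics. If $X_1,\ldots,X_n$ are independent and identically distributed (i.i.d.), then every square-integrable symmetric statistic $F$ can be written as
\begin{equation}\label{eq:intro:hoeffding}
F(X_1,\ldots,X_n)=\EE[F]+\sum_{k=1}^n\;\sum_{i_1<\cdots<i_k}\varphi_k(X_{i_1},\ldots,X_{i_k}),
\end{equation}
where the $n$ inner sums are uncorrelated and the symmetric functions $\varphi_k$ are \textit{completely degenerate},
\begin{equation}\label{eq:intro:degenerate}
\EE[\varphi_k(X_1,\ldots,X_k)\mid X_2,\ldots,X_k]=0.
\end{equation}
The same is true for sampling without replacement \cite{zhao,bloznelis}. Peccati \cite{peccati2004} called an exchangeable sequence with this property \textit{Hoeffding decomposable}. He showed that the property is equivalent to a family of conditional expectation identities, known as weak independence, that it holds for the P\'olya sequences of \cite{blackwell1973}, and that it can fail. The decomposition for P\'olya sequences led in turn to a chaos expansion for the Dirichlet process (DP) \cite{peccati2008}.

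Weak independence does not tell us which sequences are decomposable. El-Dakkak and Peccati \cite[Section 1.1]{ep2006} therefore asked for a characterization of their laws in terms of the de Finetti representation. They proved that a non-deterministic $\{0,1\}$-valued sequence is decomposable if and only if it is i.i.d.\ or P\'olya, and stated the case of more than two colors as an open problem. In \cite{ep2008} they showed that P\'olya sequences are also the only decomposable ones among those directed by a normalized vector of independent infinitely divisible variables. El-Dakkak, Peccati and Pr\"unster \cite{epp} then gave a combinatorial criterion on finite sets and used it to exhibit, for three or more colors, a family of decomposable sequences that are neither i.i.d.\ nor P\'olya. Their family generalizes an urn of Hill, Lane and Sudderth \cite{hls}. To our knowledge this is where the problem has stood, with no complete list even for three colors.

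In this paper we give the complete list, for finite and infinite sequences on any standard Borel space. Let $\nu$ be the law of $X_1$. We show that an exchangeable sequence of length at least three is Hoeffding decomposable if and only if there are $\sigma$-algebras $\cI\subseteq\cG$ and an $\cI$-measurable function $\theta$ such that
\begin{equation}\label{eq:intro:answer}
\PP(X_{n+1}\in\cdot\mid X_1,\ldots,X_n)=\frac{\theta(X_1)\,\nu(\cdot\mid\cI)(X_1)+\sum_{i=1}^n\nu(\cdot\mid\cG)(X_i)}{\theta(X_1)+n}.
\end{equation}
The function $\theta$ is positive for infinite sequences and may be negative for finite ones. When $\cI$ is trivial and $\theta>0$, equation \eqref{eq:intro:answer} defines the kernel based Dirichlet sequences of Berti et al.\ \cite{berti}. By a theorem of Sariev and Savov \cite{ss2024}, these are the exchangeable \textit{measure-valued P\'olya sequences} (MVPS) with strictly positive reinforcement.

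Our strategy is borrowed from the analysis of MVPSs by Chorbadzhiyska, Sariev and Savov \cite{css}, which builds on \cite{berti,ss2024}. There, a stationary and self-averaging reinforcement kernel is recognized as a conditional distribution, and the process is then read as a P\'olya sequence on the atoms of the conditioning $\sigma$-algebra. In our problem no urn is given, so the kernel has to be found. We first show that decomposability makes each predictive distribution linear in the empirical measure, through an operator that depends on the sample size. All these operators are functions of $Cf(x)=\EE[f(X_2)\mid X_1=x]$. The hidden reinforcement kernel is the projection onto the closure of the range of $C$. The main work is to prove that this projection is a Markov kernel, and that the spectrum of $C$ reduces to a single parameter on each irreducible component.

Linear prediction has its own history. It characterizes conjugate priors in exponential families \cite{dy}, and in insurance it is known as exact credibility \cite{jewell}. Regazzini \cite{regazzini} and Lo \cite{lo} proved that only the DP has predictive distributions that are convex combinations of $\nu$ and the empirical measure. Sariev and Savov \cite{ss2025} extended this to rules of the form $(1-a_n)\nu+\frac{a_n}{n}\sum_{i=1}^nR_{X_i}$, with one fixed kernel $R$ and scalar weights $a_n$. The rules that arise from Hoeffding decomposability have no such form a priori.

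Section \ref{sec:detour} contains the operator theory. Section \ref{sec:model} defines Hoeffding decomposability and describes the sequences \eqref{eq:intro:answer}. The classification and its consequences are stated in Section \ref{sec:results}, and all proofs are collected in Section \ref{sec:proofs}.

\subsection{Contributions}

\begin{itemize}
\item Theorem \ref{thm:operator} determines the structure of a self-adjoint Markov operator that satisfies a three-point identity. It requires neither compactness nor irreducibility. Theorem \ref{thm:css} is quoted from \cite{css}, and Lemma \ref{lem:projection} is a form of a classical result.

\item Theorem \ref{thm:main} shows that Hoeffding decomposability, linear prediction and \eqref{eq:intro:answer} are equivalent. In particular, it extends the characterizations in \cite{regazzini,lo,ss2025} to arbitrary linear rules.

\item Theorem \ref{thm:definetti} lists the de Finetti measures of all decomposable sequences, which answers the question in \cite{ep2006}. On finite sets (Corollary \ref{cor:finite}), it shows that the examples of \cite{epp} complete the irreducible list for three colors, but not for four or more. Corollary \ref{cor:dp} is a characterization of the DP.

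\item Corollary \ref{cor:length} classifies decomposable sequences of finite length. It relies on Proposition \ref{prop:existence}, which determines when \eqref{eq:intro:answer} defines a process.
\end{itemize}

\section{An operator-theoretic detour}\label{sec:detour}

We fix a standard Borel space $(\XX,\cX)$ and a probability measure $\nu$ on it. We write $L^p$ for the real space $L^p(\nu)$, and put $\nu(f)=\int f\,d\nu$ and $\langle f,g\rangle=\nu(fg)$. For a sub-$\sigma$-algebra $\cG$, the space $L^p(\cG)$ consists of the elements with a $\cG$-measurable version. Relations between functions hold $\nu$-almost everywhere (a.e.). A probability kernel $R$ is identified with the operator $Rf(x)=\int f\,dR_x$, and $I$ is the identity operator.

\subsection{Projections and conditional distributions}\label{sec:projections}

A probability kernel $R$ on $\XX$ is \textit{stationary} if $\int R_x(\cdot)\nu(dx)=\nu(\cdot)$. It is \textit{self-averaging} if $\int R_y(\cdot)R_x(dy)=R_x(\cdot)$ for $\nu$-a.e.\ $x$. We write $R=\nu(\cdot\mid\cG)$ when $R$ is a regular conditional distribution (r.c.d.) for $\nu$ given $\cG$.

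\begin{theorem}[Corollary 2.7 and Remark 2.2 in \cite{css}]\label{thm:css}
If a probability kernel $R$ is stationary and self-averaging, then $R=\nu(\cdot\mid\cG)$, where $\cG$ is the countably generated (c.g.) $\sigma$-algebra generated by the maps $x\mapsto R_x(A)$, $A\in\cX$.
\end{theorem}

We will also use that an r.c.d.\ given a c.g.\ $\sigma$-algebra $\cG$ is \textit{proper} \cite{bd}: for $\nu$-a.e.\ $x$, the measures $R_x$ and $\delta_x$ agree on $\cG$. The next lemma is our way of checking the hypotheses of Theorem \ref{thm:css}. Results of this kind go back to \cite{bahadur,douglas}.

\begin{lemma}\label{lem:projection}
Let $W$ be a closed subspace of $L^2$ that contains the constants. Suppose that the bounded functions $\phi\in W$ with $\phi W\subseteq W$ are dense in $W$. Then the orthogonal projection onto $W$ is given by a stationary, self-averaging probability kernel, and $W=L^2(\cG)$ for some c.g.\ $\sigma$-algebra $\cG\subseteq\cX$.
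\end{lemma}

\subsection{A three-point identity}\label{sec:threepoint}

Let $(X_1,X_2)$ be an exchangeable pair with marginal law $\nu$, and define $C$ by
\begin{equation}\label{eq:C}
Cf(X_1)=\EE[f(X_2)\mid X_1].
\end{equation}
Then $C$ is a self-adjoint contraction of $L^2$ that maps $L^\infty$ into itself. We call $A\in\cX$ \textit{invariant} if $\one_A(X_1)=\one_A(X_2)$ almost surely (a.s.). Linear prediction from two observations will lead us to the identity
\begin{equation}\label{eq:three}
\nu(Cf\cdot g\cdot Ch)+\nu(f\cdot C^2g\cdot Ch)=\nu(Cf\cdot Cg\cdot h)+\nu(f\cdot Cg\cdot C^2h),\qquad f,g,h\in L^\infty.
\end{equation}

\begin{theorem}\label{thm:operator}
Suppose that $C$ satisfies \eqref{eq:three} and that, for some $\kappa\in[0,1)$, we have $\langle f,Cf\rangle\geq-\kappa\langle f,f\rangle$ for all $f\in L^2$. Then there are c.g.\ $\sigma$-algebras $\cI\subseteq\cG\subseteq\cX$ and an $\cI$-measurable function $\lambda:\XX\to[-\kappa,1)\setminus\{0\}$ such that the sets in $\cI$ are invariant and
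\begin{equation}\label{eq:structure}
Cf=Jf+\lambda\cdot(Rf-Jf),\qquad f\in L^2,
\end{equation}
where $J=\nu(\cdot\mid\cI)$ and $R=\nu(\cdot\mid\cG)$.
\end{theorem}

\begin{remark}
If $f,g,h$ are eigenfunctions with eigenvalues $r,s,t$, then \eqref{eq:three} reads
\[(s-t)(r-st)\,\nu(fgh)=0.\]
Together with its permutations, this forces eigenfunctions for two different eigenvalues outside $\{0,1\}$ to have disjoint supports. In general $C$ has continuous spectrum (Example \ref{ex:continuous}), so the proof works instead with the ideal generated by these polynomials. Comparisons of third moments appear in a related role in \cite{ss2024}, and in the work of Li, Shiga and Yao \cite{lsy} on reversible Fleming--Viot processes.
\end{remark}

\section{The model}\label{sec:model}

\subsection{Preliminaries}\label{sec:prelim}

Let $N\in\{3,4,\ldots\}\cup\{\infty\}$, and let $X=(X_1,X_2,\ldots)$ be an exchangeable $\XX$-valued sequence of length $N$ with marginal law $\nu$. Indices are always finite and at most $N$. We put $[n]=\{1,\ldots,n\}$ and $X_\bi=(X_i)_{i\in\bi}$. If $N=\infty$, we denote the directing random measure by $\tilde P$, so that the $X_n$ are i.i.d.\ with law $\tilde P$ given $\tilde P$. The law of $\tilde P$ is the de Finetti measure of $X$; see \cite{aldous}.

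Let $\cS_k$ be the Hilbert space of symmetric functions $\varphi$ with $\EE[\varphi(X_{[k]})^2]<\infty$, with $\cS_0=\mathbb{R}$. For $k\geq1$, let $\cD_k\subseteq\cS_k$ be the subspace defined by \eqref{eq:intro:degenerate}. For $k\leq n$ and $\varphi\in\cS_k$, put
\[U_n\varphi=\sum_{\bi\subseteq[n],\,|\bi|=k}\varphi(X_\bi)\in\cS_n,\qquad SU_k(n)=\overline{U_n\cS_k}.\]
Since $U_nU_k\psi=(n-k+1)U_n\psi$ for $\psi\in\cS_{k-1}$, the spaces $SU_k(n)$ increase with $k$, up to $SU_n(n)=\cS_n$. The sequence $X$ is \textit{Hoeffding decomposable} if
\begin{equation}\label{eq:HD}
SU_k(n)\ominus SU_{k-1}(n)=\overline{U_n\cD_k},\qquad\mbox{for all }1\leq k\leq n.
\end{equation}
By symmetry, $\cD_k$ is the orthogonal complement of $U_k\cS_{k-1}$ in $\cS_k$. Therefore, for every exchangeable sequence,
\begin{equation}\label{eq:span}
SU_k(n)=\overline{U_n\cD_k+SU_{k-1}(n)},
\end{equation}
and \eqref{eq:HD} holds if and only if $U_n\cD_k$ is orthogonal to $SU_{k-1}(n)$ for all $1\leq k\leq n$.

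\begin{remark}
If $N=\infty$ and $\varphi\in\cS_k$, then $\EE[\varphi(X_\bi)\varphi(X_\bj)]=\EE\bigl[\EE[\varphi(X_\bi)\mid X_{\bi\cap\bj},\tilde P]^2\bigr]\geq0$, so $\|U_n\varphi\|\geq\|\varphi\|$. The closures above are then superfluous, the functions $\varphi_k$ in \eqref{eq:intro:hoeffding} are unique, and \eqref{eq:HD} is the definition used in \cite{peccati2004,ep2006,epp}. For finite $N$, the $\varphi_k$ need not be unique, and we take \eqref{eq:HD} as the definition. Every exchangeable pair satisfies it, which is why we assume $N\geq3$.
\end{remark}

Let $C$ be as in \eqref{eq:C}. For $f\in L^2$,
\begin{equation}\label{eq:variance}
\EE\Bigl[\Bigl(\sum_{i=1}^nf(X_i)\Bigr)^2\Bigr]=n\bigl\langle f,(I+(n-1)C)f\bigr\rangle.
\end{equation}
Hence $\langle f,Cf\rangle\geq-\kappa\langle f,f\rangle$ with $\kappa=1/(N-1)$, read as $0$ if $N=\infty$. It follows that, for $n<N$, the operator $I+(n-1)C$ is invertible on $L^2$ and the space $U_n\cS_1$ is closed.

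For $1\leq n<N$, we say that $X$ has \textit{linear prediction at time $n$} if, for every bounded measurable $g$, there is a measurable $h$ such that
\begin{equation}\label{eq:linear}
\EE[g(X_{n+1})\mid X_1,\ldots,X_n]=\sum_{i=1}^nh(X_i)\qquad\mbox{a.s.}
\end{equation}
The formula in the next lemma is the familiar credibility formula for the best linear predictor.

\begin{lemma}\label{lem:linear}
Suppose that $X$ has linear prediction at time $n$. Then $h$ in \eqref{eq:linear} belongs to $L^\infty$ and equals $K_ng$, where $K_n=C(I+(n-1)C)^{-1}$. Moreover, $X$ has linear prediction at every earlier time.
\end{lemma}

\subsection{Mixed MVPS}\label{sec:mixed}

For a constant $\theta>0$ and a probability kernel $R$, an MVPS$(\theta,\nu,R)$ is a sequence with $X_1\sim\nu$ and predictive distributions $(\theta\nu+\sum_{i=1}^nR_{X_i})/(\theta+n)$. We need the following fact about them; see also Theorems 3.2, 3.3 and 4.2 in \cite{css}.

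\begin{theorem}[Theorem 7 in \cite{berti}, Theorem 3.9 in \cite{ss2024}]\label{thm:mvps}
If $R=\nu(\cdot\mid\cG)$, then the infinite MVPS$(\theta,\nu,R)$ is exchangeable. Its directing random measure has the law of $\int R_y(\cdot)\tilde Q(dy)$, where $\tilde Q\sim\mathrm{DP}(\theta,\nu)$.
\end{theorem}

We enlarge this class in two ways, by letting the parameters depend on a component chosen at the first draw, and by allowing $\theta$ to be negative. Put
\[\Theta_\infty=(0,\infty),\qquad\Theta_N=(-\infty,-N]\cup(0,\infty)\quad\mbox{for }N<\infty.\]
Let $\cI\subseteq\cG\subseteq\cX$ be c.g.\ $\sigma$-algebras, let $J=\nu(\cdot\mid\cI)$ and $R=\nu(\cdot\mid\cG)$, and let $\theta:\XX\to\Theta_N$ be $\cI$-measurable. A sequence of length $N$ is a \textit{mixed MVPS} with parameters $(\theta,\nu,\cI,\cG)$ if $X_1\sim\nu$ and, for $1\leq n<N$,
\begin{equation}\label{eq:mixed}
\PP(X_{n+1}\in\cdot\mid X_1,\ldots,X_n)=\frac{\theta(X_1)J_{X_1}(\cdot)+\sum_{i=1}^nR_{X_i}(\cdot)}{\theta(X_1)+n}\qquad\mbox{a.s.}
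\end{equation}

Negative values of $\theta$ correspond to the following scheme. Let $\mu_1,\ldots,\mu_r$ be probability measures carried by disjoint sets. Let $m_1,\ldots,m_r\in\{1,2,\ldots\}\cup(N-1,\infty)$ have sum $M\geq N$. Draw labels $j_1,\ldots,j_N\in[r]$ with probability
\begin{equation}\label{eq:labels}
\frac{(m_1)_{n_1}\cdots(m_r)_{n_r}}{(M)_N},\qquad(m)_n=m(m-1)\cdots(m-n+1),
\end{equation}
where $n_j$ is the number of labels equal to $j$. Given the labels, draw $X_i\sim\mu_{j_i}$ independently. We call the result a \textit{sample without replacement with marks}. When the $m_j$ are integers, the labels are drawn without replacement from a population with $m_j$ individuals of type $j$.

\begin{proposition}\label{prop:existence}
A mixed MVPS of length $N$ with parameters $(\theta,\nu,\cI,\cG)$ exists if and only if, for $\nu$-a.e.\ $x$ with $\theta(x)<0$,
\begin{equation}\label{eq:admissible}
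|\theta(x)|\,J_x(A)\in\{0,1,2,\ldots\}\cup(N-1,\infty),\qquad\mbox{for all }A\in\cG.
\end{equation}
In that case it is exchangeable with law $\int P^x\,\nu(dx)$, where, for $\nu$-a.e.\ $x$, we have $R=J_x(\cdot\mid\cG)$ and:
\begin{enumerate}
\item if $\theta(x)>0$, then $P^x$ is the law of an MVPS$(\theta(x),J_x,R)$ of length $N$;
\item if $\theta(x)<0$, then $\XX$ splits into finitely many atoms $A_1,\ldots,A_r$ of the restriction of $J_x$ to $\cG$, and $P^x$ is the law of a sample without replacement with marks, with $m_j=|\theta(x)|J_x(A_j)$ and $\mu_j=J_x(\cdot\mid A_j)$.
\end{enumerate}
\end{proposition}

Condition \eqref{eq:admissible} is vacuous for $N=\infty$. Under $P^x$, all observations lie in the $\cI$-atom of $x$, so the components of the mixture live on disjoint sets.

\section{Results}\label{sec:results}

We first state the classification in predictive terms, for all lengths at once. We then translate it into a description of de Finetti measures, and finally turn to finite sequences.

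\subsection{Predictive characterization}\label{sec:predictive}

\begin{theorem}\label{thm:main}
Let $X$ be an exchangeable sequence of length $3\leq N\leq\infty$ with values in a standard Borel space. The following statements are equivalent.
\begin{enumerate}
\item $X$ is Hoeffding decomposable.
\item $\EE[\varphi(X_{[k]})\mid X_{k+1}]=0$ a.s., for all $2\leq k<N$ and $\varphi\in\cD_k$.
\item $X$ has linear prediction at every time $n<N$.
\item For every $k$, if $\varphi(X_{[k]})$ is square-integrable, not necessarily symmetric, and has conditional mean zero given any $k-1$ of its arguments, then $\EE[\varphi(X_{[k]})\mid X_\bj]=0$ a.s.\ for every index set $\bj$ with $|\bj|<k$.
\item $X$ is a mixed MVPS.
\end{enumerate}
\end{theorem}

Weak independence \cite{peccati2004} involves the conditional expectations of $\varphi(X_{[k]})$ given $k-1$ observations, with every possible overlap. Statement (ii) shows that conditioning on one new observation is enough. Statement (iv) shows that the orthogonality then extends to non-symmetric statistics. By Lemma \ref{lem:linear}, it suffices to check (iii) at time $N-1$ if $N<\infty$, and at infinitely many times if $N=\infty$.

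\subsection{De Finetti measures}\label{sec:definetti}

\begin{theorem}\label{thm:definetti}
An infinite exchangeable sequence with marginal law $\nu$ is Hoeffding decomposable if and only if there are c.g.\ $\sigma$-algebras $\cI\subseteq\cG\subseteq\cX$ and an $\cI$-measurable $\theta:\XX\to(0,\infty)$ such that its directing random measure is distributed as $\tilde P$ in
\begin{equation}\label{eq:hierarchy}
\begin{aligned}
\tilde P(\cdot)&=\int_\XX\nu(\cdot\mid\cG)(y)\,\tilde Q(dy),\\
\tilde Q\mid\xi&\sim\mathrm{DP}\bigl(\theta(\xi),\,\nu(\cdot\mid\cI)(\xi)\bigr),\\
\xi&\sim\nu.
\end{aligned}
\end{equation}
Every choice of $(\theta,\nu,\cI,\cG)$ occurs. The law of $(X_1,X_2)$ determines $\cI$ and $\cG$ up to $\nu$-null sets, and it determines the law of the whole sequence.
\end{theorem}

Call $X$ \textit{irreducible} if every invariant set has $\nu$-measure $0$ or $1$. Then $\cI$ is $\nu$-trivial, so the irreducible decomposable sequences are exactly the exchangeable MVPSs of Theorem \ref{thm:mvps}. A trivial $\cG$ gives the i.i.d.\ sequences, and $\cG=\cX$ gives the P\'olya sequences.

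On a finite set, the two $\sigma$-algebras are nested partitions, and Theorem \ref{thm:definetti} takes the following form.

\begin{corollary}\label{cor:finite}
Let $\XX$ be finite, let $\nu(\{x\})>0$ for all $x$, and let $N=\infty$. Then $X$ is Hoeffding decomposable if and only if there are a partition of $\XX$ into classes $E_a$, a partition of each $E_a$ into blocks $B_{a,1},\ldots,B_{a,m_a}$, and constants $\theta_a>0$, such that $\tilde P$ is generated as follows. A class $E_a$ is chosen with probability $\nu(E_a)$, and then
\[\tilde P(\cdot)=\sum_{j=1}^{m_a}w_j\,\nu(\cdot\mid B_{a,j}),\qquad(w_j)_j\sim\mathrm{Dirichlet}\bigl((\theta_a\nu(B_{a,j}\mid E_a))_j\bigr).\]
If $\PP(X_1=x,X_2=y)>0$ for all $x,y$, there is only one class.
\end{corollary}

\begin{example}[Few colors]
With two colors, two classes give the deterministic sequences, one block gives the i.i.d.\ sequences, and one class with two blocks gives the P\'olya sequences. This is the theorem of \cite{ep2006,ep2008}. The family in \cite{epp} consists of the models with one class and two blocks, one of which is a singleton. With three colors and one class, it is therefore the only alternative to i.i.d.\ and P\'olya sequences. With four colors, the partitions $\{1,2\},\{3,4\}$ and $\{1\},\{2\},\{3,4\}$ give decomposable sequences outside these three families.
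\end{example}

\begin{example}[Null components]
Let $\XX=\{1,2,3\}$ and $\tilde P=(w/2,(1-w)/2,1/2)$, where $w$ has a Beta law. This directs an exchangeable MVPS with a null component in the sense of \cite[Section 4.2]{css}. It is not decomposable. Indeed, Corollary \ref{cor:finite} would apply with one class, and the constancy of $\tilde P(\{3\})$ would force a single block, making $\tilde P$ deterministic.
\end{example}

\begin{example}[Continuous spectrum]\label{ex:continuous}
Let $\zeta$ be uniform on $[1,2]$. Given $\zeta$, let $(Y_n)_{n\geq1}$ be a P\'olya sequence on $[0,1]$ with uniform base measure and total mass $\zeta$. Then $X_n=(\zeta,Y_n)$ is decomposable, with $\cI$ generated by the first coordinate, $\cG=\cX$ and $\theta(z,y)=z$. On the orthogonal complement of $L^2(\cI)$, the operator $C$ is multiplication by $1/(1+z)$ and has no eigenvalues.
\end{example}

The next result singles out the DP among the priors that satisfy no linear constraint.

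\begin{corollary}\label{cor:dp}
Let $X$ be infinite and irreducible. Suppose that $\tilde P(f)$ is a.s.\ constant only for those $f\in L^\infty$ that are constant. Then $X$ is Hoeffding decomposable if and only if $\tilde P$ is a DP.
\end{corollary}

The hypotheses hold for every prior with a density on a finite simplex. They hold for normalized vectors of independent, positive, non-degenerate random variables, so infinite divisibility plays no role in the result of \cite{ep2008} for such vectors. They also hold for every species sampling sequence with a diffuse base measure and $p=\PP(X_1=X_2)\in(0,1)$, because then $Cf=pf+(1-p)\nu(f)$. In particular, a Pitman--Yor process with a diffuse base measure and a positive discount parameter does not direct a decomposable sequence.

\subsection{Finite sequences}\label{sec:length}

\begin{corollary}\label{cor:length}
Let $3\leq N<\infty$. The laws of the Hoeffding decomposable sequences of length $N$ are exactly the mixtures $\int P^x\,\nu(dx)$ of Proposition \ref{prop:existence}. In particular, an irreducible sequence is decomposable if and only if it is distributed either as the first $N$ terms of an MVPS from Theorem \ref{thm:mvps}, or as a sample without replacement with marks.
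\end{corollary}

\begin{remark}
The parameters in \eqref{eq:mixed} are obtained from linear prediction at time $2$ alone. Nevertheless, no finite number of observations decides whether an infinite sequence is decomposable. Given $n\geq3$, Gaussian quadrature provides a finitely supported law on $(0,1)$ with the same first $n$ moments as the uniform law. The first $n$ terms of the corresponding Bernoulli mixture come from a P\'olya sequence, but the whole sequence is not decomposable, by Corollary \ref{cor:finite}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Section \ref{sec:detour}}

\begin{proof}[Proof of Lemma \ref{lem:projection}]
The set $\mathcal{A}=\{\phi\in L^\infty:\phi W\subseteq W\}$ is a uniformly closed algebra that contains the constants. It lies in $W$, because $1\in W$, and it is dense in $W$ by assumption. By the Weierstrass theorem, $|\phi|\in\mathcal{A}$ whenever $\phi\in\mathcal{A}$. By density, $|f|\in W$ for all $f\in W$.

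Let $R$ be the orthogonal projection onto $W$, and let $g\geq0$. Then $|Rg|\in W$ and $\bigl|g-|Rg|\bigr|\leq|g-Rg|$. The nearest point of $W$ is unique, so $Rg=|Rg|\geq0$. Moreover, $R1=1$ and $\nu(Rg)=\langle R1,g\rangle=\nu(g)$.

Thus $A\mapsto R\one_A$ is non-negative, normalized and countably additive in $L^1$. Since $\XX$ is standard Borel, the usual construction of regular versions gives a probability kernel with $R_x(A)=R\one_A(x)$ a.e., for each $A\in\cX$. This kernel is stationary and induces the operator $R$. It is self-averaging, because $R^2=R$ and $\cX$ is c.g. By Theorem \ref{thm:css}, $R=\nu(\cdot\mid\cG)$ for a c.g.\ $\cG$, and so $W=L^2(\cG)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operator}]
Since $2\langle f,(I-C)f\rangle=\EE[(f(X_1)-f(X_2))^2]$, the space $\ker(I-C)$ consists of the functions with $f(X_1)=f(X_2)$ a.s. These are the functions measurable with respect to the $\sigma$-algebra of invariant sets. As $L^2$ is separable, there is a c.g.\ $\sigma$-algebra $\cI$ of invariant sets with $\ker(I-C)=L^2(\cI)$. Let $J=\nu(\cdot\mid\cI)$. Then $JC=CJ=J$, and $C$ commutes with multiplication by any $\phi\in L^\infty(\cI)$.

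Put $T=C(I-C)$ and $V=\overline{TL^2}$. Since $T$ is self-adjoint with $\ker T=\ker C\oplus\ker(I-C)$, we have the orthogonal decomposition
\begin{equation}\label{eq:decomposition}
L^2=\ker C\oplus V\oplus L^2(\cI).
\end{equation}
The space $V$ is invariant under $C$ and under multiplication by $L^\infty(\cI)$. Both $C$ and $T$ are self-adjoint and injective on $V$, so $CV$ and $TV$ are dense in $V$. Finally, $V_0=V\cap L^\infty$ is dense in $V$, because it contains $TL^\infty$.

We will show that $C$ acts on $V$ as multiplication by a function $\lambda$, that $\lambda$ is $\cI$-measurable, and that Lemma \ref{lem:projection} applies to $V\oplus L^2(\cI)$.\medskip

\noindent\textit{Step 1 (an ideal of polynomials).} For a real polynomial $p(r,s,t)=\sum p_{ijk}r^is^jt^k$, define
\[\tau_p(f,g,h)=\sum p_{ijk}\,\nu(C^if\cdot C^jg\cdot C^kh),\qquad f,g,h\in L^\infty.\]
Let $\mathfrak{a}$ be the set of polynomials $p$ for which $\tau_p$ vanishes identically. It is an ideal, because $CL^\infty\subseteq L^\infty$, and it is stable under permutations of the variables. Assumption \eqref{eq:three} says that $(s-t)(r-st)\in\mathfrak{a}$. Permuting the variables, we get
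\begin{equation}\label{eq:ideal1}
q(r,s,t):=(r-t)(s-rt)\in\mathfrak{a}\qquad\mbox{and}\qquad(r-s)(t-rs)\in\mathfrak{a}.
\end{equation}
The polynomial $q(r,s,t)-q(st,s,t)$ is divisible by $r-st$, so its product with $s-t$ lies in $\mathfrak{a}$. Hence $(s-t)q(st,s,t)\in\mathfrak{a}$. Since $q(st,s,t)=-s(1-s)\,t(1-t)(1+t)$, this gives
\begin{equation}\label{eq:ideal2}
(s-t)\cdot s(1-s)\cdot t(1-t)(1+t)\in\mathfrak{a}.
\end{equation}

\noindent\textit{Step 2 ($C$ is a multiplication operator on $V$).} The polynomial in \eqref{eq:ideal2} does not involve $r$, and the test function $f$ is arbitrary. Therefore,
\begin{equation}\label{eq:wronskian}
(Cv)\,w=v\,(Cw)
\end{equation}
for all $v\in TL^\infty$ and $w\in T(I+C)L^\infty$. As $\kappa<1$, the operator $I+C$ is invertible on $L^2$, so both sets are dense in $V$. Both sides of \eqref{eq:wronskian} are continuous maps from $L^2\times L^2$ to $L^1$, so the identity holds for all $v,w\in V$.

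Choose a sequence $(v_j)$ in $V_0$ that is dense in $V$, and let $S=\bigcup_j\{v_j\neq0\}$. Every element of $V$ vanishes outside $S$. Define $\lambda=Cv_j/v_j$ on $\{v_j\neq0\}$, and $\lambda=0$ outside $S$. By \eqref{eq:wronskian}, these definitions agree a.e.\ on overlaps, and
\begin{equation}\label{eq:multiplication}
Cv=\lambda v,\qquad\mbox{for all }v\in V.
\end{equation}
Since $\|\lambda^kv_j\|=\|C^kv_j\|\leq\|v_j\|$ for all $k$, we have $|\lambda|\leq1$. Furthermore, $Tv=\lambda(1-\lambda)v$ on $V$, and $TV$ is dense in $V$. Hence each $v_j$ vanishes where $\lambda\in\{0,1\}$, which means that $\lambda\notin\{0,1\}$ on $S$.\medskip

\noindent\textit{Step 3 (products of elements of $V$).} Fix $w\in V_0$, and let $v\in V_0$ and $f\in L^\infty$. We apply the second relation in \eqref{eq:ideal1} to the triple $(f,v,w)$. By \eqref{eq:multiplication}, the variables $s$ and $t$ both act as multiplication by $\lambda$, and $(r-\lambda)(\lambda-r\lambda)=\lambda(1-r)(r-\lambda)$. With $u=\lambda vw$, we obtain
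\[0=\langle(I-C)Cf,u\rangle-\langle(I-C)f,\lambda u\rangle=\langle f,(I-C)(Cu-\lambda u)\rangle.\]
Thus $Cu-\lambda u\in\ker(I-C)$, that is,
\begin{equation}\label{eq:product}
C(I-J)u=(I-J)(\lambda u).
\end{equation}
The functions $\lambda v=Cv$, with $v\in V_0$, are dense in $V$, and $w$ is bounded. By continuity, \eqref{eq:product} holds for $u=vw$ with any $v\in V$.

Since $\lambda v\in V$, we may apply \eqref{eq:product} twice, which gives
\[T(I-J)(vw)=(I-J)\bigl(\lambda(1-\lambda)vw\bigr)=(I-J)\bigl((Tv)\,w\bigr).\]
The left-hand side belongs to $V$, and $TV$ is dense in $V$. We conclude that
\begin{equation}\label{eq:closed}
(I-J)(vw)\in V,\qquad\mbox{for all }v\in V\mbox{ and }w\in V_0.
\end{equation}

\noindent\textit{Step 4 ($\lambda$ is $\cI$-measurable).} Let $u=\sum_j\epsilon_jv_j^2$, where $\epsilon_j>0$ and $\sum_j\epsilon_j\|v_j\|_\infty^2<\infty$. Then $\{u>0\}=S$. By linearity and continuity, $u$ satisfies \eqref{eq:product}, and $(I-J)u\in V$. By \eqref{eq:multiplication}, we also have $C(I-J)u=\lambda u-\lambda Ju$. Comparing with \eqref{eq:product}, we get
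\[\lambda\,Ju=J(\lambda u).\]
Outside $S$, both $u$ and $(I-J)u$ vanish, so $Ju=0$ there. Conversely, $u=0$ on $\{Ju=0\}$, because $u\geq0$. Thus $S=\{Ju>0\}$ up to a null set, and $\lambda=J(\lambda u)/Ju$ on $S$. We may therefore take $S\in\cI$ and $\lambda$ to be $\cI$-measurable.

Let $B=\{\lambda<-\kappa\}\in\cI$. Then $v=\one_Bv_j\in V$ and $\nu(\lambda v^2)=\langle v,Cv\rangle\geq-\kappa\,\nu(v^2)$, which forces $v=0$. As this holds for every $j$ and $B\subseteq S$, we have $\nu(B)=0$. Hence $\lambda\in[-\kappa,1)\setminus\{0\}$ a.e.\ on $S$.\medskip

\noindent\textit{Step 5 (the reinforcement kernel).} Let $W=V\oplus L^2(\cI)$. If $\phi\in L^\infty(\cI)$, then $\phi W\subseteq W$. If $w\in V_0$, then $wV\subseteq W$ by \eqref{eq:closed}. Also $wL^\infty(\cI)\subseteq V$, and so $wL^2(\cI)\subseteq V$ by continuity. Thus every element of $V_0+L^\infty(\cI)$ multiplies $W$ into itself, and these elements are dense in $W$.

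By Lemma \ref{lem:projection}, $W=L^2(\cG)$ for a c.g.\ $\cG$. Since $L^2(\cI)\subseteq W$, we may replace $\cG$ with $\cG\vee\cI$. Let $R=\nu(\cdot\mid\cG)$. Then $R-J$ is the orthogonal projection onto $V$, and \eqref{eq:structure} follows from \eqref{eq:decomposition} and \eqref{eq:multiplication}. Finally, $(R-J)f$ vanishes outside $S$, so we can redefine $\lambda=1/2$ outside $S$ and on the exceptional null set without affecting \eqref{eq:structure}.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:model}}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
For $j\in[n+1]$, let $Y_j=\sum_{i\in[n+1]\setminus\{j\}}h(X_i)$. By \eqref{eq:linear} and exchangeability, $|Y_j|\leq\|g\|_\infty$ a.s. Since $h(X_1)=\frac1n\sum_{j=1}^{n+1}Y_j-Y_1$, we have $h\in L^\infty$. Multiplying \eqref{eq:linear} by $f(X_1)$, with $f\in L^2$, and taking expectations gives $\langle f,Cg\rangle=\langle f,h+(n-1)Ch\rangle$. Hence $h=K_ng$.

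Let $1\leq m<n$. Conditioning \eqref{eq:linear} on $X_{[m]}$ and using exchangeability, we get
\[\EE\bigl[(g-(n-m)K_ng)(X_{m+1})\mid X_{[m]}\bigr]=\sum_{i=1}^mK_ng(X_i).\]
The operator $I-(n-m)K_n=(I+(m-1)C)(I+(n-1)C)^{-1}$ is invertible on $L^2$. Therefore, $\EE[f(X_{m+1})\mid X_{[m]}]\in U_m\cS_1$ for a dense set of $f\in L^2$. Since $U_m\cS_1$ is closed, the same holds for all $f\in L^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
We first record two properties of $\nu$-a.e.\ $x$. By properness, $J_x$ is carried by the $\cI$-atom of $x$, so
\begin{equation}\label{eq:constant}
\theta(y)=\theta(x)\quad\mbox{and}\quad J_y=J_x,\qquad\mbox{for }J_x\mbox{-a.e. }y.
\end{equation}
Next, for $A\in\cX$ and $B\in\cG$, the tower property gives $J(\one_BR\one_A)=J\one_{A\cap B}$ a.e. Letting $A$ and $B$ run through countable generating algebras, we get $R=J_x(\cdot\mid\cG)$ for $\nu$-a.e.\ $x$.

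Suppose that the mixed MVPS exists. Let $P^x$ be obtained by integrating its conditional law given $X_1=y$ against $J_x(dy)$. Since $\nu=\int J_x\,\nu(dx)$, the law of the sequence is $\int P^x\,\nu(dx)$. By \eqref{eq:constant}, for $\nu$-a.e.\ $x$, we have $X_1\sim J_x$ under $P^x$ and
\begin{equation}\label{eq:component}
P^x(X_{n+1}\in\cdot\mid X_1,\ldots,X_n)=\frac{\theta(x)J_x(\cdot)+\sum_{i=1}^nR_{X_i}(\cdot)}{\theta(x)+n},\qquad1\leq n<N.
\end{equation}
Conversely, suppose that a law $P^x$ with these two properties exists for $\nu$-a.e.\ $x$. It is then unique, its finite-dimensional distributions are measurable in $x$, and $\int P^x\,\nu(dx)$ satisfies \eqref{eq:mixed} by \eqref{eq:constant}. So it is enough to study \eqref{eq:component} for a fixed $x$. If $\theta(x)>0$, then $P^x$ exists and is exchangeable by Theorem \ref{thm:mvps}, applied to $J_x$.

Let $M=-\theta(x)\geq N$, and suppose that $P^x$ exists. Since $R$ is stationary for $J_x$, induction in \eqref{eq:component} shows that every $X_i$ has law $J_x$. Fix $A\in\cG$ and put $m=MJ_x(A)$. Then $R_{X_i}(A)=\one_A(X_i)$ a.s., so
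\[P^x(X_1\in A,\ldots,X_n\in A)=\frac{(m)_n}{(M)_n},\qquad n\leq N.\]
If $m\in(0,N-1)$ is not an integer, this is negative for $n=\lceil m\rceil+1\leq N$. Hence \eqref{eq:admissible} is necessary.

Now assume \eqref{eq:admissible}. Every set in $\cG$ with positive $J_x$-measure has measure at least $1/M$, so $\XX$ splits into finitely many atoms $A_1,\ldots,A_r\in\cG$. For $J_x$-a.e.\ $y\in A_j$, we have $R_y=J_x(\cdot\mid A_j)=\mu_j$. The right-hand side of \eqref{eq:component} becomes
\[\sum_{j=1}^r\frac{m_j-n_j}{M-n}\,\mu_j(\cdot),\]
where $n_j$ counts the observations in $A_j$ up to time $n$. The weights are a.s.\ non-negative. Indeed, either $m_j>N-1\geq n_j$, or $m_j$ is an integer and $A_j$ is not visited again once $n_j=m_j$. Thus $P^x$ exists. Multiplying the weights gives \eqref{eq:labels}, so $P^x$ is the exchangeable law in (ii).
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:results}}

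\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i), and then (iii)$\Leftrightarrow$(v).\medskip

\noindent\textit{(i)$\Rightarrow$(ii).} Let $2\leq k<N$, $\varphi\in\cD_k$ and $g\in L^\infty$. By \eqref{eq:HD}, $U_{k+1}\varphi$ is orthogonal to $U_{k+1}g\in SU_{k-1}(k+1)$. Since $k\geq2$, degeneracy gives $\EE[\varphi(X_\bi)g(X_j)]=0$ for $j\in\bi$. Therefore,
\[0=\EE[U_{k+1}\varphi\cdot U_{k+1}g]=(k+1)\,\EE[\varphi(X_{[k]})g(X_{k+1})].\]

\noindent\textit{(ii)$\Rightarrow$(iii).} Let $n<N$ and $g\in L^\infty$, and put $F=\EE[g(X_{n+1})\mid X_{[n]}]\in\cS_n$. Let $2\leq k\leq n$ and $\varphi\in\cD_k$. By (ii) and degeneracy, $\varphi(X_\bi)$ is orthogonal to every square-integrable function of a single observation, whether or not its index lies in $\bi$. Hence $U_n\cD_k$ is orthogonal both to $F$ and to $SU_1(n)$.

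Let $F'$ be the projection of $F$ onto $SU_1(n)$. Then $F-F'$ is orthogonal to $SU_1(n)$ and to $U_n\cD_2,\ldots,U_n\cD_n$. By \eqref{eq:span}, these spaces span a dense subspace of $\cS_n$. Thus $F=F'\in SU_1(n)=U_n\cS_1$, which is \eqref{eq:linear}.\medskip

\noindent\textit{(iii)$\Rightarrow$(iv).} It is enough to prove that
\begin{equation}\label{eq:induction}
\EE\Bigl[\varphi(X_{[k]})\prod_{j\in\bj}f_j(X_j)\Bigr]=0
\end{equation}
for $|\bj|<k$ and $f_j\in L^\infty$. We use induction on $m=|\bj\setminus[k]|$. For $m=0$, this is the assumption on $\varphi$. Let $m\geq1$. By exchangeability, we may suppose that $\bj\setminus[k]=\{k+1,\ldots,k+m\}$. Condition on $X_{[k+m-1]}$. By (iii) and Lemma \ref{lem:linear}, this replaces $f_{k+m}(X_{k+m})$ with $\sum_{i<k+m}h(X_i)$, where $h\in L^\infty$. The $i$-th term has the form \eqref{eq:induction} with index set $(\bj\setminus\{k+m\})\cup\{i\}$. This set has fewer than $k$ elements, of which $m-1$ lie outside $[k]$. So every term vanishes.\medskip

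\noindent\textit{(iv)$\Rightarrow$(i).} By (iv) and exchangeability, $U_n\cD_k$ is orthogonal to $U_n\cS_{k-1}$, and \eqref{eq:HD} follows from \eqref{eq:span}.\medskip

\noindent\textit{(iii)$\Rightarrow$(v).} Let $f,g,h\in L^\infty$, and put $G=g+Cg$ and $H=h+Ch$. Lemma \ref{lem:linear} with $n=2$ gives $\EE[H(X_3)\mid X_1,X_2]=Ch(X_1)+Ch(X_2)$. Therefore,
\begin{align*}
\EE[f(X_1)G(X_2)H(X_3)]&=\nu(f\cdot CG\cdot Ch)+\nu(Cf\cdot G\cdot Ch)\\
&=\nu\bigl((f+Cf)\cdot Cg\cdot Ch\bigr)+\nu(f\cdot C^2g\cdot Ch)+\nu(Cf\cdot g\cdot Ch).
\end{align*}
By exchangeability, the left-hand side is symmetric in $g$ and $h$, and so is the first term on the right. The symmetry of the remaining two terms is \eqref{eq:three}. By \eqref{eq:variance}, Theorem \ref{thm:operator} applies with $\kappa=1/(N-1)\leq1/2$, and gives $\cI$, $\cG$ and $\lambda$.

Put $\theta=1/\lambda-1$. This function is $\cI$-measurable, and it takes values in $\Theta_N$ because $\lambda\in[-\kappa,1)\setminus\{0\}$. Fix $1\leq n<N$ and $g\in L^\infty$. Since $|\theta+n|\geq1$, the function
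\begin{equation}\label{eq:h}
h=\frac1n\,Jg+\frac{Rg-Jg}{\theta+n}=\frac{\theta\,Jg/n+Rg}{\theta+n}
\end{equation}
is bounded. The operators $J$ and $R-J$ are mutually orthogonal projections that commute with multiplication by $L^\infty(\cI)$, and $1+(n-1)\lambda=\lambda(\theta+n)$. So \eqref{eq:structure} yields
\[(I+(n-1)C)h=Jg+\lambda(Rg-Jg)=Cg,\]
that is, $h=K_ng$. The sets in $\cI$ are invariant, so $\theta(X_i)=\theta(X_1)$ and $Jg(X_i)=Jg(X_1)$ a.s., for all $i$. By Lemma \ref{lem:linear},
\begin{equation}\label{eq:sum}
\EE[g(X_{n+1})\mid X_{[n]}]=\sum_{i=1}^nh(X_i)=\frac{\theta(X_1)Jg(X_1)+\sum_{i=1}^nRg(X_i)}{\theta(X_1)+n}\qquad\mbox{a.s.}
\end{equation}
Since $\cX$ is c.g., this is \eqref{eq:mixed}.\medskip

\noindent\textit{(v)$\Rightarrow$(iii).} For $A\in\cI$, equation \eqref{eq:mixed} with $n=1$ gives $\PP(X_2\in A\mid X_1)=\one_A(X_1)$ a.s., so $A$ is invariant. The second equality in \eqref{eq:sum} therefore holds with $h$ as in \eqref{eq:h}, and \eqref{eq:mixed} implies \eqref{eq:linear}.
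\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:definetti}]
By Proposition \ref{prop:existence}, an infinite mixed MVPS exists for every choice of parameters. It is exchangeable with law $\int P^x\,\nu(dx)$, where $P^x$ is the law of an MVPS$(\theta(x),J_x,R)$ and $R=J_x(\cdot\mid\cG)$. By Theorem \ref{thm:mvps}, its de Finetti measure is given by \eqref{eq:hierarchy}. An exchangeable law and its de Finetti measure determine each other, so the first two claims follow from Theorem \ref{thm:main}.

Equation \eqref{eq:mixed} with $n=1$ gives \eqref{eq:structure} with $\lambda=1/(\theta+1)\in(0,1)$. Hence $L^2(\cI)=\ker(I-C)$ and $L^2(\cG)=(\ker C)^\perp$, and both spaces depend only on the law of $(X_1,X_2)$. By Lemma \ref{lem:linear}, so do all the predictive distributions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
In \eqref{eq:hierarchy}, let the classes be the atoms of $\cI$ and let the blocks be the atoms of $\cG$. Given $\xi\in E_a$, the weights $w_j=\tilde Q(B_{a,j})$ have the stated Dirichlet law. The variables $X_1$ and $X_2$ a.s.\ fall in the same class, which gives the last claim.
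\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dp}]
A DP is the case of \eqref{eq:hierarchy} with trivial $\cI$ and $\cG=\cX$. Conversely, let $X$ be decomposable. By irreducibility, $\cI$ is $\nu$-trivial and $\theta$ is constant. For $f\in L^\infty$, the function $g=f-Rf$ lies in $\ker C$, so $\EE[\tilde P(g)^2]=\langle g,Cg\rangle=0$. By assumption $g$ is constant, and $\nu(g)=0$, so $Rf=f$. Hence $R_y=\delta_y$ for $\nu$-a.e.\ $y$, and $\tilde P=\tilde Q$ a.s.\ in \eqref{eq:hierarchy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:length}]
The first claim combines Theorem \ref{thm:main} with Proposition \ref{prop:existence}. If $X$ is irreducible, then $\cI$ is $\nu$-trivial, so $P^x$ is the same for $\nu$-a.e.\ $x$. Conversely, both kinds of sequences are mixed MVPSs with trivial $\cI$. For a sample without replacement with marks, take $\theta=-M$ and $\nu=\sum_jm_j\mu_j/M$, and let $\cG$ be generated by a partition into sets that carry the $\mu_j$.
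\end{proof}

\end{document}
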